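\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}_m}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\title{Private Rank Aggregation by Sorting Noisy Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemeny rank aggregation asks for a ranking of $m$ items that disagrees as little as possible with the rankings of $n$ voters. Alabi, Ghazi, Kumar, and Manurangsi showed that it has efficient differentially private $(5+\xi)$-approximations with additive errors $\tilde O(m^3/n)$, $\tilde O(m^{2.5}/n)$, and $\tilde O(m^{2.5}/\sqrt n)$ under pure, approximate, and local privacy, respectively. We give a short, self-contained proof. All three bounds follow from one deterministic inequality about sorting, which we prove by counting inversions. The proof also removes the $\xi$, the $\log m$ factors, and the interaction in the local model.
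\end{abstract}

\section{Introduction}

Rank aggregation turns the preferences of many voters into a single ranking. Preferences are often sensitive, so one would like to compute this ranking with differential privacy (DP)~\citep{DMNS06}, either through a trusted curator (the central model) or without one (the local model).

\citet{AGKM22} gave efficient algorithms with worst-case guarantees in both models. Their algorithms run a private version of QuickSort on pairwise comparisons, and much of the analysis goes into controlling the adaptive queries that it makes. \citet{HMSV26} later improved the approximation ratio by privately estimating the cost of placing each item in each position. We ask how little is needed to prove the theorem of Alabi et al. It turns out to be enough to estimate the average position of each item and sort.

\subsection{Background}

Let $\Sm$ be the set of permutations of $[m]=\{1,\dots,m\}$, with $m\ge2$. For a ranking $\pi\in\Sm$, the number $\pi(i)$ is the position of item $i$. The \emph{Kendall tau} distance $K(\sigma,\pi)$ counts the pairs of items that $\sigma$ and $\pi$ order differently. It is a Hamming distance, so it obeys the triangle inequality. For an input $\Pi=(\pi_1,\dots,\pi_n)$, put
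\[
K(\sigma,\Pi)=\frac1n\sum_{k=1}^n K(\sigma,\pi_k),\qquad \opt=\min_{\sigma\in\Sm}K(\sigma,\Pi).
\]
An algorithm is an \emph{$(\alpha,\beta)$-approximation} if on every input its output $\sigma$ satisfies $\E K(\sigma,\Pi)\le\alpha\cdot\opt+\beta$.

\paragraph{Differential Privacy.}
Inputs $\Pi,\Pi'$ are \emph{neighbors} if one arises from the other by replacing one ranking. An algorithm $\cA$ is $(\eps,\delta)$-DP in the \emph{central} model if $\Pr[\cA(\Pi)\in S]\le e^\eps\Pr[\cA(\Pi')\in S]+\delta$ for all neighbors and all events $S$. We write $\eps$-DP when $\delta=0$. In the \emph{local} model, the same inequality must hold for the transcript of all the voters' messages. A local algorithm is \emph{non-interactive} if each voter sends one message, independently of the others. Post-processing preserves DP.

\subsection{Our Results}

The main result of \citet[Corollaries 6, 7, and 12 in the arXiv version]{AGKM22} is the first row of Table~\ref{tab:results}. We prove it in the following stronger form. Throughout,
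\[
r=\sqrt{2\ln(1/\delta)+\eps},\qquad \kappa=\frac{e^\eps+1}{e^\eps-1}\le1+\frac2\eps .
\]

\begin{theorem}\label{thm:main}
For all $\eps>0$ and $\delta\in(0,1)$, rank aggregation has polynomial-time $(5,\beta)$-approximation algorithms that are
\begin{enumerate}
\item[(a)] $\eps$-DP in the central model, with $\beta=2m^3/(\eps n)$;
\item[(b)] $(\eps,\delta)$-DP in the central model, with $\beta=2r\,m^{2.5}/(\eps n)$;
\item[(c)] $\eps$-DP and non-interactive in the local model, with $\beta=2\kappa\,m^{2.5}/\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{table}[htb]
\small\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c|c|c}\hline
 & $\alpha$ & $\beta$, $\eps$-DP & $\beta$, $(\eps,\delta)$-DP & $\beta$, local\\\hline
\citet{AGKM22} & $5+\xi$ & $\frac{m^3\log m}{\eps n}$ & $\frac{m^{2.5}}{\eps n}\sqrt{\log m\log\frac1\delta}$ & $\frac{m^{2.5}\log m}{\eps\sqrt n}$\\
\citet{HMSV26} & $2$ & $\frac{m^3\log m}{\eps n}$ & $\frac{m^{2.5}}{\eps n}\sqrt{\log m\log\frac1\delta}$ & $\frac{m^{2.5}\sqrt{\log m}}{\eps\sqrt n}$\\
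Theorem~\ref{thm:main} & $5$ & $\frac{m^3}{\eps n}$ & $\frac{m^{2.5}}{\eps n}\sqrt{\log\frac1\delta}$ & $\frac{m^{2.5}}{\eps\sqrt n}$\\\hline
\end{tabular}
\caption{Efficient $(\alpha,\beta)$-approximations for $\eps\le1$, $\delta\le1/2$, and any constant $\xi>0$. Constant factors in $\beta$ are omitted. Appendix~\ref{app:range} treats larger $\eps$ and $\delta$.}
\label{tab:results}
\end{table}

We know of two earlier proofs of the first row. The original one uses the approximation analysis of KwikSort~\citep{ACN08}, a tail bound on its number of comparisons, and composition over adaptive queries. It falls back on the polynomial-time approximation scheme (PTAS) of \citet{KS07} when the comparisons run out, and in the local model it also needs a modified version of the adaptive protocol of \citet{Bas19}. The proof of \citet{HMSV26} uses a weighted binary tree mechanism, a bound on the largest of $m^2$ estimation errors, minimum-weight matching, both inequalities of \citet{DG77}, and the vector randomizer of \citet{DJW18}. It is already non-interactive, and it achieves ratio $2$, which Theorem~\ref{thm:main} does not.

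Our proof occupies Sections~\ref{sec:notation}--\ref{sec:local} and uses none of these results as a black box. It consists of two counting facts, the triangle inequality, and one noise calculation for each model.

The algorithm is Borda's rule with noise. Its Laplace version is due to \citet{HEM17}, and we claim no priority for the statement of part (a). The factor $5$ for Borda's rule without noise is due to \citet{CFR10}, and we follow their plan of comparing the average positions with an optimal ranking in $\ell_1$. They go on to prove that sorting gives the $\ell_1$-nearest permutation, and that the $\ell_1$ distance between two permutations bounds the difference of their costs. We replace both steps with one direct count (Fact~\ref{fact:sort}). The count holds for every real vector, so noise needs no further argument and the three models are handled at once.

Alabi et al.\ also state general black-box reductions, and upper bounds with ratio $1+\xi$ and larger errors. Theorem~\ref{thm:main} does not depend on them. For completeness, Appendix~\ref{app:blackbox} recovers them, in several cases with smaller errors. Their lower bounds are separate results, which we do not reprove.

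\section{Notation}\label{sec:notation}

We view a ranking $\pi$ as the vector $(\pi(1),\dots,\pi(m))\in\R^m$. The vector of \emph{average positions} is
\[
b=\frac1n\sum_{k=1}^n\pi_k .
\]
For $x\in\R^m$, let $\sort(x)$ be the ranking that lists the items in nondecreasing order of $x(i)$, with ties broken arbitrarily. Each of our three algorithms computes a private estimate $x$ of $b$ and outputs $\sort(x)$. This takes $O(nm+m\log m)$ operations, where as usual we assume that noise can be sampled exactly.

\section{Algorithms in the Central Model}

We first reduce rank aggregation to estimating $b$, and then choose the noise.

\subsection{The Reduction: Sorting Approximate Averages}

\begin{theorem}\label{thm:red}
For every input $\Pi$ and every $x\in\R^m$,
\[
K(\sort(x),\Pi)\le5\cdot\opt+2\|x-b\|_1 .
\]
\end{theorem}

We need two facts. The first is the easy half of the inequalities of \citet{DG77}. The second is a version of the other half that gives up a factor of two but applies to real vectors.

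\begin{fact}\label{fact:easy}
For all $\pi,\tau\in\Sm$, we have $\|\pi-\tau\|_1\le2K(\pi,\tau)$.
\end{fact}

\begin{proof}
The position of an item is one plus the number of items before it. So $|\pi(i)-\tau(i)|$ is at most the number of pairs containing $i$ on which $\pi$ and $\tau$ disagree. Sum over $i$.
\end{proof}

\begin{fact}\label{fact:sort}
For all $x\in\R^m$ and $\tau\in\Sm$, we have $K(\sort(x),\tau)\le2\|x-\tau\|_1$.
\end{fact}

\begin{proof}
Let $z=x-\tau$. Suppose that $\tau$ puts $i$ before $j$ and $\sort(x)$ puts $j$ before $i$. Then $x(j)\le x(i)$, so
\[
0<\tau(j)-\tau(i)\le z(i)-z(j)\le\max\{2z(i),\,-2z(j)\}.
\]
Charge the pair to $i$ if the maximum is $2z(i)$, and to $j$ otherwise. In both cases, if $u$ is the charged item and $u'$ is the other one, then $\tau(u')-\tau(u)$ is a nonzero integer between $0$ and $2z(u)$. There are at most $2|z(u)|$ such integers, and each determines $u'$. So $u$ is charged at most $2|z(u)|$ times. Sum over $u$.
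\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $\tau$ be an optimal ranking. By Fact~\ref{fact:easy},
\[
\|b-\tau\|_1\le\frac1n\sum_{k=1}^n\|\pi_k-\tau\|_1\le2\cdot\opt .
\]
By the triangle inequality and Fact~\ref{fact:sort},
\begin{align*}
K(\sort(x),\Pi)&\le\opt+K(\sort(x),\tau)\\
&\le\opt+2\|b-\tau\|_1+2\|x-b\|_1\\
&\le5\cdot\opt+2\|x-b\|_1.\qedhere
\end{align*}
\end{proof}

Thus any private estimate $x$ gives a private $(5,\,2\,\E\|x-b\|_1)$-approximation.

\subsection{Concrete Bounds via Laplace and Gaussian Noise}\label{sec:noise}

Replacing one ranking moves each coordinate of $b$ by at most $m/n$. It therefore moves $b$ by a vector $h$ with $\|h\|_1\le m^2/n$ and $\|h\|_2\le m^{1.5}/n$. We apply the two textbook mechanisms~\citep{DR14} and include their privacy checks.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Form $x$ by adding independent Laplace noise of scale $s=m^2/(\eps n)$ to each coordinate of $b$. A shift by $h$ changes the density of $x$ by a factor of at most $e^{\|h\|_1/s}\le e^\eps$, so $x$ is $\eps$-DP. Since $\E\|x-b\|_1=ms$, Theorem~\ref{thm:red} gives the bound.
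\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Use Gaussian noise of standard deviation $s=r\,m^{1.5}/(\eps n)$ instead. For a shift by $h$, the log-likelihood ratio is normal with mean $\mu^2/2$ and variance $\mu^2$, where $\mu=\|h\|_2/s\le\eps/r$. It exceeds $\eps$ with probability at most
\[
\Pr\Big[N(0,1)>r-\frac{\eps}{2r}\Big]\le e^{-(r^2-\eps)/2}=\delta,
\]
so $x$ is $(\eps,\delta)$-DP. Since $\E\|x-b\|_1\le ms$, Theorem~\ref{thm:red} gives the bound.
\end{proof}

\section{Algorithms in the Local Model}\label{sec:local}

The same reduction works without a curator. We estimate $b$ in a standard way, by randomized response~\citep{War65} on one sampled coordinate; see, e.g., \citet{NXY16}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Voter $k$ picks a uniformly random item $J_k$, then draws a sign $Y_k\in\{-1,+1\}$ with mean $\pi_k(J_k)/(\kappa m)$, and sends $(J_k,Y_k)$. Whatever $\pi_k$ is, each message has probability between $(1-1/\kappa)/(2m)$ and $(1+1/\kappa)/(2m)$. The ratio of these numbers is $e^\eps$, so the protocol is $\eps$-DP. Set
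\[
x(j)=\frac1n\sum_{k=1}^n\kappa m^2\,Y_k\,\ind[J_k=j].
\]
The summands are independent, and the $k$th has mean $\pi_k(j)$ and second moment $\kappa^2m^3$. So $x(j)$ has mean $b(j)$ and variance at most $\kappa^2m^3/n$. Hence $\E\|x-b\|_1\le\kappa m^{2.5}/\sqrt n$, and Theorem~\ref{thm:red} gives the bound.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Other Related Work}

\citet{FKMSV16} prove constant-factor guarantees without privacy for rules based on average positions, median positions, and majority wins. \citet{MM20} extend the analysis of Borda's rule to top-lists. In the local model, \citet{WDY19} study the estimation of positional scores, including Borda scores. \citet{HMSV26b} study the private selection of a single winner.

\section{Conclusion \& Future Work}

The $(5+\xi)$-approximations of \citet{AGKM22} follow from the fact that Borda's rule tolerates $\ell_1$ errors in its scores. We do not know whether an equally short argument gives ratio $2$. It would also be interesting to obtain ratio $1+\xi$ with the errors of Theorem~\ref{thm:main}. Appendix~\ref{app:blackbox} comes within a factor $O(\log m)$ of this for approximate and local DP, but only within $O(\sqrt m\log m)$ for pure DP in the central model.

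\newpage
\appendix
\noindent{\LARGE\bf Supplementary Material}

\medskip\noindent
Nothing below is used in the proof of Theorem~\ref{thm:main}.

\section{The Black-Box Reductions}\label{app:blackbox}

Let $\cW$ be the set of nonnegative $m\times m$ matrices $M$ with zero diagonal and $M_{ij}+M_{ji}=1$ for $i\ne j$. For any real matrix $M$, put $K(\sigma,M)=\sum_{\sigma(i)<\sigma(j)}M_{ji}$. Let $w_{ij}$ be the fraction of voters who put $i$ before $j$. Then $w\in\cW$ and $K(\sigma,w)=K(\sigma,\Pi)$.

As in \citet{AGKM22}, let $\cA$ be a polynomial-time non-private algorithm whose expected cost on every $M\in\cW$ is at most $\alpha\min_\sigma K(\sigma,M)$. \citet{KS07} give such an algorithm with $\alpha=1+\xi$ for every constant $\xi>0$. Both reductions below use the following observation, which underlies Theorem~1 of Alabi et al.

\begin{obs}\label{obs:perturb}
Let $\hat w\in\cW$ be random, and let $D=\max_\sigma|K(\sigma,\hat w-w)|$. Running $\cA$ on $\hat w$ with fresh randomness is an $(\alpha,(\alpha+1)\E D)$-approximation.
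\end{obs}

\begin{proof}
We have $K(\sigma,w)\le K(\sigma,\hat w)+D$ for every $\sigma$, and $\min_\sigma K(\sigma,\hat w)\le\opt+D$.
\end{proof}

\subsection{Reduction Without a Query Bound}

\begin{theorem}\label{thm:spectral}
Given $\cA$, there are polynomial-time $(\alpha,O(\alpha\gamma\,m\log m))$-approximations in settings (a), (b), and (c) of Theorem~\ref{thm:main}, where respectively
\[
\gamma=\frac{m^{2.5}}{\eps n},\qquad\gamma=\frac{r\,m^{1.5}}{\eps n},\qquad\gamma=\frac{\kappa\,m^{1.5}}{\sqrt n}.
\]
\end{theorem}

For $\eps\le1$ and $\delta\le1/2$, this implies Corollaries 3, 4, and 9 and Theorem~8 of \citet{AGKM22}. It also implies their Theorem~11, which gives local error $O_\alpha(m^{1.5}q/(\eps\sqrt n))$ for algorithms with a query bound $q\ge10m\log m$. With $\alpha=1+\xi$, it lowers the exponents $27/7$ and $65/22$ in the central PTASes of \citet{HMSV26} to $3.5$ and $2.5$.

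\citet{HMSV26} observed that unbiased noise changes all costs only slightly, but that clipping the noisy matrix into $\cW$ loses this advantage. We project onto $\cW$ in the spectral norm $\|\cdot\|$ instead. \citet{GRU12} used a similar projection in the cut norm. We need the following classical bound for triangular sums; cf.\ \citet{KP70}.

\begin{fact}\label{fact:dyadic}
For every real matrix $M$ and every $\sigma\in\Sm$, we have $|K(\sigma,M)|\le\frac m2\lceil\log_2m\rceil\,\|M\|$.
\end{fact}

\begin{proof}
Split the items, ordered by $\sigma$, into an earlier half $L$ and a later half $R$, and recurse on both. The pairs separated by a split contribute $\ind_R^{\top}M\ind_L$, whose absolute value is at most $\frac12(|L|+|R|)\|M\|$. Every pair is separated exactly once, and each of the $\lceil\log_2m\rceil$ levels contributes at most $\frac m2\|M\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
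Suppose that we have a private estimate $\tilde w$ with $\E\|\tilde w-w\|=O(\gamma)$. Choose $\hat w\in\cW$ minimizing $\|\hat w-\tilde w\|$ up to an additive $\gamma$. This is convex minimization over a cube, so it takes polynomial time. Since $w\in\cW$, we get $\|\hat w-w\|\le2\|\tilde w-w\|+\gamma$. Fact~\ref{fact:dyadic} and Observation~\ref{obs:perturb} then give the theorem.

It remains to construct $\tilde w$. Let $d=\binom m2$, and identify a skew-symmetric matrix with the vector in $\R^d$ of its entries above the diagonal. Let $v_k\in\R^d$ have entries $\ind[\pi_k(i)<\pi_k(j)]-\frac12$, and let $v=\frac1n\sum_kv_k$. Off the diagonal, $w_{ij}=\frac12+v_{ij}$, so it suffices to estimate $v$.

By \citet{Lat05}, an $m\times m$ matrix with independent mean-zero entries whose fourth moments are at most $1$ has expected spectral norm $O(\sqrt m)$. Applying this to the upper triangle gives
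\begin{equation}\label{eq:norm}
\E\|Z\|=O(\sqrt m)
\end{equation}
when $Z\in\R^d$ has independent standard Laplace or standard Gaussian coordinates.

In the central model, replacing a ranking moves $v$ by at most $d/n$ in $\ell_1$ and $\sqrt d/n$ in $\ell_2$. As in Section~\ref{sec:noise}, we may add Laplace noise of scale $d/(\eps n)$ or Gaussian noise of standard deviation $r\sqrt d/(\eps n)$. By~\eqref{eq:norm}, the expected spectral error is $O(\gamma)$ in both cases.

In the local model we use a Gaussian form of the randomizer of \citet{DJW18}. Voter $k$ draws a standard Gaussian $g_k\in\R^d$ and sends $G_k=\pm g_k$, choosing the sign so that $\langle G_k,v_k\rangle>0$ with probability $(1+1/\kappa)/2$. The density of $G_k$ at $y$ is the standard Gaussian density times $1+\operatorname{sign}\langle y,v_k\rangle/\kappa$, so the message is $\eps$-DP. Since $\|v_k\|_2=\sqrt d/2$, rotational symmetry gives $\lambda\,\E G_k=v_k$, where
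\[
\lambda=\frac{\kappa\sqrt d}{2\,\E|N(0,1)|}=O(\kappa m).
\]
We estimate $v$ by $\tilde v=\frac\lambda n\sum_kG_k$. Let $G_k'$ be independent copies of the $G_k$, and let $\theta_k$ be independent uniform signs. By Jensen's inequality and the symmetry of $G_k-G_k'$,
\[
\E\|\tilde v-v\|\le\frac\lambda n\,\E\Big\|\sum_k\theta_k(G_k-G_k')\Big\|\le\frac{2\lambda}n\,\E\Big\|\sum_k\theta_kG_k\Big\|.
\]
The vectors $\theta_kG_k$ are independent standard Gaussians. By~\eqref{eq:norm}, the right side is $O(\lambda\sqrt{m/n})=O(\gamma)$.
\end{proof}

\subsection{Reduction With a Query Bound}

Theorems 1 and 5 of \citet{AGKM22} concern an abstract mechanism $\cQ$ in the central model. It holds a random $\tilde w\in\cW$ with $\E|\tilde w_{ij}-w_{ij}|\le\eta$ for all $i,j$, and reveals up to $q$ adaptively chosen entries. The argument below is theirs, except that Theorem~\ref{thm:main}(a) replaces the PTAS as the fallback.

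\begin{theorem}
If $\cQ$ is $(\eps,\delta)$-DP and $\cA$ always reads at most $q$ entries, there is an $(\eps,\delta)$-DP $(\alpha,(\alpha+1)m^2\eta)$-approximation. If $\cQ$ is $(\eps/2,\delta)$-DP and, on every input, $\cA$ reads more than $q$ entries with probability at most $\zeta/m^4$, where $\zeta\in[0,1]$, there is an $(\eps,\delta)$-DP $(\alpha+\zeta,\,(\alpha+1)m^2\eta+2/(\eps n))$-approximation. Both run in polynomial time if $\cQ$ does.
\end{theorem}

\begin{proof}
Run $\cA$ on $\tilde w$ through $\cQ$. Observation~\ref{obs:perturb} applies with $\E D\le m^2\eta$, which proves the first claim. For the second, if $\cA$ asks for a $(q+1)$st entry, stop it and run the algorithm of Theorem~\ref{thm:main}(a) with budget $\eps/2$. Privacy parameters add under composition~\citep{DR14}, so the result is $(\eps,\delta)$-DP. Since costs are nonnegative, the fallback raises the expected cost by at most
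\[
\frac{\zeta}{m^4}\Big(5\cdot\opt+\frac{4m^3}{\eps n}\Big)\le\zeta\cdot\opt+\frac2{\eps n}.\qedhere
\]
\end{proof}

\section{The Range of the Privacy Parameters}\label{app:range}

\citet{AGKM22} take $\eps,\delta\in(0,1]$ in their central algorithm, but state their corollaries for every $\eps>0$. Theorem~\ref{thm:main}(a) implies their pure bound for every $\eps$. Part (b) implies their approximate bound for $\delta\le1/2$ and $\eps=O(\log m\log\frac1\delta)$. Part (c) implies their local bound for $\eps=O(\log m)$, which is the range in which their variance estimate for randomized response holds.

For $\delta>1/2$, run the algorithm of part (b) with parameter $1/2$ with probability $p=2(1-\delta)$, and output $\sort(b)$ otherwise. This is $(\eps,\delta)$-DP, since $p/2+(1-p)=\delta$. It multiplies the additive error by $p\le\sqrt{2\ln(1/\delta)}$, so their bound follows here too for $\eps=O(\log m)$.

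Some upper limit on $\eps$ is necessary for their approximate and local bounds. Take $n=1$, $\delta=1/4$, and $\eps=m^{0.9}$, so that $\opt=0$. Either bound would give an $(\eps,1/4)$-DP algorithm $\mathcal B$ with expected cost $o(m^2)$. For large $m$, Markov's inequality gives $\Pr[K(\mathcal B(\pi),\pi)\le m^2/8]\ge1/2$ for every $\pi$, and privacy then gives
\[
\Pr[K(\mathcal B(\mathrm{id}),\pi)\le m^2/8]\ge e^{-\eps}/4 .
\]
Now let $\pi$ be uniformly random. For fixed $\sigma$, the distance $K(\sigma,\pi)$ is a sum of independent variables, uniform on $\{0,\dots,i-1\}$ for $i\in[m]$, and has mean $m(m-1)/4$. By Hoeffding's inequality, the left side averages to at most $e^{-\Omega(m)}$. This contradicts $\eps=m^{0.9}$.

\end{document}
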